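\documentclass[11pt, reqno]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}

\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant

\newcommand{\D}{\mathcal{D}}
\newcommand{\Po}{\Pi^{\circ}}
\newcommand{\w}[2]{w^{(#1,#2)}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Jacobi weights, maximal functions, and Ulyanov inequalities]
{Jacobi weights, maximal functions,\\ and sharp Ulyanov inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp $(L_p,L_q)$ Ulyanov inequality of Glazyrina
and Tikhonov for fractional $K$-functionals with Jacobi weights. It rests on
integration by parts over one level interval of a polynomial and on the maximal
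theorem on the line. The proof applies to all Jacobi weights for which the
Fourier--Jacobi expansion is defined on $L_p$.
\end{abstract}

\maketitle

\section{Introduction}

Inequalities of Ulyanov type \cite{Ul} estimate the smoothness of a function in
$L_q$ by its smoothness in $L_p$, $p<q$. For the moduli of smoothness of
periodic functions and $1<p<q<\infty$, their sharp form is
\begin{equation}\label{periodic}
 \omega^r(f,t)_q\le C\left(\int_0^t
 \big(u^{-\sigma}\omega^{r+\sigma}(f,u)_p\big)^q\,\frac{du}{u}\right)^{1/q},
 \qquad \sigma=\frac1p-\frac1q;
\end{equation}
see Simonov and Tikhonov \cite{ST} and Trebels \cite{Tr}. Here ``sharp'' refers
to the order $r+\sigma$, rather than $r$, on the right. Glazyrina and Tikhonov
\cite{GT} found the counterpart of \eqref{periodic} for Jacobi expansions. The
purpose of this note is to prove their theorem by elementary means. Let us fix
the notation.

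\medskip
Put $\w{c}{d}(x)=(1-x)^c(1+x)^d$. For $\alpha,\beta,a,b>-1$, we use two measures
on $[-1,1]$,
$$
 d\mu=\w{\alpha}{\beta}\,dx,\qquad d\nu=\w{a}{b}\,dx .
$$
The first defines the expansion and the second defines the norms: $\|\cdot\|_p$
always denotes the norm of $L_p(\nu)$. We assume throughout that $1<p<\infty$
and
\begin{equation}\label{adm}
 \frac{a+1}{p}<\alpha+1,\qquad \frac{b+1}{p}<\beta+1 .
\end{equation}
By duality, this says exactly that $L_p(\nu)\subset L_1(\mu)$. Condition
\eqref{adm} is automatic if $\nu=\mu$, and it remains true when $p$ is
increased.

The orthonormal polynomials $\psi_k$ of the measure $\mu$ satisfy
$\D\psi_k=\lambda_k^2\psi_k$, where
$$
 \D u=-\frac{\big(\w{\alpha+1}{\beta+1}u'\big)'}{\w{\alpha}{\beta}},
 \qquad \lambda_k^2=k(k+\alpha+\beta+1).
$$
A function $g\in L_1(\mu)$ is determined by its coefficients
$\widehat g_k=\int g\psi_k\,d\mu$. For real $s$, let $\D_sg$ be the function in
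$L_1(\mu)$, if there is one, with the expansion
$$
 \D_s g\sim\sum_{k=1}^\infty\lambda_k^{s}\,\widehat g_k\,\psi_k .
$$
This is the fractional derivative if $s>0$ and the fractional integral if $s<0$.
The $K$-functional of order $s>0$ is
$$
 K^s(f,t)_p=\inf\big\{\|f-g\|_p+t^s\|\D_sg\|_p:\ g,\ \D_sg\in L_p(\nu)\big\}.
$$

The main theorem of \cite{GT} reads as follows.

\begin{theorem}\label{main}
Let $\nu=\mu$, $\alpha\ge\beta>-1$, $\alpha\ge-1/2$, $1<p<q<\infty$, $r>0$, and
$\sigma=(2\alpha+2)\big(\frac1p-\frac1q\big)$. If $f\in L_p(\nu)$ and the
integral below is finite for $t=1$, then $f\in L_q(\nu)$ and, for all $t>0$,
\begin{equation}\label{ulyanov}
 K^r(f,t)_q\le C\left(\int_0^t
 \big(u^{-\sigma}K^{r+\sigma}(f,u)_p\big)^q\,\frac{du}{u}\right)^{1/q}.
\end{equation}
\end{theorem}

In \cite[Theorem 3]{GT} this is extended to certain pairs $\nu\ne\mu$. We obtain
both statements at once, for all pairs satisfying \eqref{adm}
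(Theorem~\ref{general}).

The proof in \cite{GT} uses the Hardy--Littlewood inequality for Jacobi series
\cite{AW,BT}, the boundedness of Ces\`aro means, a realization theorem
\cite{Di}, and an Ulyanov inequality for best approximations \cite{DT}. For
$\nu\ne\mu$ it also uses Muckenhoupt's transplantation theorem \cite{Mu86}. The
approach through Holmstedt's formula \cite{Tr,GOTT} takes the Hardy--Littlewood
inequality and a Besov embedding as its input. The argument below needs none of
these results and no estimates of Jacobi polynomials or of kernels. Its starting
point is that $\D u$ has a nonnegative $\mu$-integral over each component of a
set $\{u>\lambda\}$.

\medskip
In Section 2 we turn this observation into two pointwise estimates
(Lemma~\ref{key}) and deduce the Landau and Hardy--Littlewood inequalities for
the operators $\D_s$. Section 3 contains the general form of Theorem~\ref{main}
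and its proof.

\section{Inequalities for fractional powers of the Jacobi operator}

We take all functions to be real; in the complex case one treats the real and
imaginary parts separately. Constants depend only on the weights, the exponents
and the orders of the operators. We write $\Po$ for the set of polynomials $u$
with $\int u\,d\mu=0$, so that $\D_s\D_\gamma=\D_{s+\gamma}$ on $\Po$, and put
\begin{equation}\label{N}
 N=\max\{1,\ 2a+2,\ 2b+2\}.
\end{equation}

\subsection{Landau-type inequalities}

We shall use the Hardy--Littlewood maximal theorem on the line in the following
form (see, e.g., \cite{GK}).

\begin{theoA}\label{maximal}
Let $\nu$ be a measure on $[-1,1]$ with a positive integrable density. Then the
operator
$$
 M_\nu f(x)=\sup_{I\ni x}\frac1{\nu(I)}\int_I|f|\,d\nu ,
$$
where $I$ runs over the nondegenerate closed subintervals of $[-1,1]$, is
bounded on $L_\rho(\nu)$ for $1<\rho<\infty$.
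\end{theoA}

Every interval $I\subset[-1,1]$ lies in $[-1,\frac12]$, lies in $[-\frac12,1]$,
or contains $[-\frac12,\frac12]$. Let $c,d>-1$. Since
$1-\xi^{d+1}\asymp1-\xi$ for $0\le\xi\le1$, in the first case we have
\begin{equation}\label{mass}
 \int_I\w{c}{d}\,dx\asymp|I|\,(1+z)^d,\qquad I=[y,z]\subset[-1,\tfrac12].
\end{equation}
The second case is symmetric, and in the third the integral is $\asymp1$.

Write $M=M_\mu$. The first lemma is the usual $A_p$ argument \cite{Mu72}.

\begin{lemma}\label{weights}
For $f\in L_p(\nu)$, we have $\int|f|\,d\mu\le C\|f\|_p$ and
$\|Mf\|_p\le C\|f\|_p$.
\end{lemma}

\begin{proof}
Choose $\rho\in(1,p)$ such that \eqref{adm} holds with $\rho$ in place of $p$.
Define $c,d$ by $a/\rho+c/\rho'=\alpha$ and $b/\rho+d/\rho'=\beta$, where
$\rho'=\rho/(\rho-1)$; then $c,d>-1$. In each of the three cases above,
$\nu(I)^{1/\rho}\big(\int_I\w{c}{d}dx\big)^{1/\rho'}\asymp\mu(I)$. So H\"older's
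inequality gives
$$
 \frac1{\mu(I)}\int_I|f|\,d\mu\le
 C\left(\frac1{\nu(I)}\int_I|f|^\rho\,d\nu\right)^{1/\rho}.
$$
Take $I=[-1,1]$ to get the first claim. For the second, apply
Theorem~\ref{maximal} to $|f|^\rho\in L_{p/\rho}(\nu)$.
\end{proof}

The next lemma is the only place where the form of the operator $\D$ is used.
Its proof is in the spirit of F.~Riesz's rising sun lemma. For pointwise Landau
inequalities with maximal functions in $\mathbb R^n$, see Maz'ya and
Shaposhnikova \cite{MS}.

\begin{lemma}\label{key}
Let $u\in\Po$, $t>0$, and $\theta=N/(N+2p)$. Then, everywhere on $[-1,1]$,
\begin{align}
 |u|&\le 2M(u+t^2\D u),\label{key1}\\
 |u|&\le C\,(M\D u)^{\theta}\,\|u\|_p^{1-\theta}.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$; we may assume that $u(x)>0$. Let $I=[y,z]$ be the closure of the
component of the set $\{u>u(x)/2\}\subset[-1,1]$ that contains $x$. Put
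$\Phi=\w{\alpha+1}{\beta+1}u'$. Then
\begin{equation}\label{flux}
 \int_y^\xi\D u\,d\mu=\Phi(y)-\Phi(\xi)\quad(y\le\xi\le1),
 \qquad \Phi(y)\ge0\ge\Phi(z).
\end{equation}
Indeed, $\Phi(\pm1)=0$, while $u'(y)\ge0$ if $y>-1$ and $u'(z)\le0$ if $z<1$.
Hence
$$
 \tfrac12u(x)\,\mu(I)\le\int_Iu\,d\mu\le\int_I(u+t^2\D u)\,d\mu ,
$$
which proves \eqref{key1}.

Let $A=M\D u(x)$. By Chebyshev's inequality, $\nu(I)\le(2\|u\|_p/u(x))^p$.
Therefore \eqref{key2} follows once we show that
\begin{equation}\label{drop}
 u(x)\le C\,\nu(I)^{2/N}A .
\end{equation}

\underline{Case 1.} Let $I\subset[-1,\frac12]$; the case $I\subset[-\frac12,1]$
is symmetric. Then $u(z)=u(x)/2$. For $x<\xi<z$, \eqref{flux} gives
$-\Phi(\xi)\le\mu([y,\xi])A$, and so, by \eqref{mass},
$$
 -u'(\xi)\le CA\,\frac{\xi-y}{1+\xi}\le CA\kappa,
 \qquad\text{where}\quad\kappa=\frac{|I|}{1+z}\le1 .
$$
Integrating over $[x,z]$, we get $u(x)\le CA\kappa^2(1+z)$. On the other hand,
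$\nu(I)\asymp\kappa(1+z)^{b+1}$. Since $2/N\le2$ and $(2b+2)/N\le1$, we have
$\kappa^2(1+z)\le C\nu(I)^{2/N}$, and \eqref{drop} follows.

\underline{Case 2.} Let $I\supset[-\frac12,\frac12]$. Then $\nu(I)\asymp1$ and
$u(x)\le2u(0)$. Since $\int u\,d\mu=0$, Fubini's theorem and \eqref{mass} give
\begin{align*}
 \mu([-1,1])\,u(0)
 &=\int_{-1}^0\mu([-1,\xi])\,u'(\xi)\,d\xi-\int_0^1\mu([\xi,1])\,u'(\xi)\,d\xi\\
 &\le C\max|\Phi|\le C\int_{-1}^1|\D u|\,d\mu\le CA .
\end{align*}
This is again \eqref{drop}.
\end{proof}

Consider the operators $R_t=(\Id+t^2\D)^{-1}$ and $B_t=\Id-R_t$ on $\Po$. They
multiply $\psi_k$ by $1/(1+t^2\lambda_k^2)$ and
$t^2\lambda_k^2/(1+t^2\lambda_k^2)$, respectively. By \eqref{key1} and
Lemma~\ref{weights},
\begin{equation}\label{resolvent}
 |R_tf|\le2Mf,\qquad \|R_tf\|_p+\|B_tf\|_p\le C\|f\|_p
 \qquad(f\in\Po,\ t>0).
\end{equation}
We express the fractional powers by the formulas of Balakrishnan \cite{Ba} and
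Komatsu \cite{Ko}: for $f\in\Po$, $m\in\mathbb N$, $0<\eta<2$, and
$0<\gamma<2m$,
\begin{equation}\label{powers}
 \D_{-\eta}f=c_\eta\int_0^\infty v^{\eta}R_vf\,\frac{dv}{v},\qquad
 \D_{\gamma}f=c_{\gamma,m}\int_0^\infty v^{-\gamma}B_v^mf\,\frac{dv}{v}.
\end{equation}
To check them, take $f=\psi_k$ and replace $v$ by $v/\lambda_k$.

The following Landau inequality is the moment inequality for fractional powers
(cf.\ \cite{Ko}). We include the short proof.

\begin{lemma}\label{moment}
If $0<\gamma<s$, then for $h\in\Po$ and $t>0$,
$$
 t^\gamma\|\D_\gamma h\|_p\le C\big(\|h\|_p+t^s\|\D_sh\|_p\big).
$$
\end{lemma}

\begin{proof}
Take an integer $m>s/2$ and put $\eta=s/m$. Since
$B_vR_\tau=(v/\tau)^2R_vB_\tau$, the first formula in \eqref{powers} and
\eqref{resolvent} yield
$$
 \|B_vh\|_p\le C\|\D_\eta h\|_p\int_0^\infty
 \tau^\eta\min\{1,(v/\tau)^2\}\,\frac{d\tau}{\tau}\le Cv^\eta\|\D_\eta h\|_p .
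$$
Applying this $m$ times, we get $\|B_v^mh\|_p\le Cv^s\|\D_sh\|_p$. Also,
$\|B_v^mh\|_p\le C\|h\|_p$. In the second formula in \eqref{powers}, use the
former bound for $v<t$ and the latter for $v\ge t$.
\end{proof}

\subsection{A Hardy--Littlewood type inequality}

For $\nu=\mu$, the next result goes back to Askey and Wainger \cite{AW} and
Bavinck and Trebels \cite{BT}. Versions for a shifted operator were derived from
kernel estimates in \cite{CRS,NR}, and one can also start from heat kernel bounds
and apply Varopoulos's theorem \cite{Va}. For $\nu\ne\mu$,
\cite[Theorem 2]{GT} proves it by transplantation under further conditions on the
parameters. (That theorem also allows \eqref{adm} to fail if the first
coefficients of $f$ vanish, a situation that does not arise here.) We obtain it
from Lemma~\ref{key} by Hedberg's method \cite{He}.

\begin{theorem}\label{HL}
Let $1<p<q<\infty$, let \eqref{adm} hold, and let
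$\sigma=N\big(\frac1p-\frac1q\big)$. Then
$$
 \|\D_{-\sigma}f\|_q\le C\|f\|_p,\qquad f\in\Po .
$$
\end{theorem}

\begin{proof}
Assume first that $\sigma<2\theta=2N/(N+2p)$. Let $\|f\|_p=1$ and
$F=Mf+M(Mf)$. Then $F>0$ and $\|F\|_p\le C$. For $u=R_vf$ we have
$v^2\D u=f-u$, so \eqref{resolvent} gives $M\D u\le2v^{-2}F$ and $\|u\|_p\le C$.
By \eqref{resolvent} and \eqref{key2},
$$
 |R_vf|\le C\min\{F,\ v^{-2\theta}F^\theta\}.
$$
At a given point $x$, the two bounds coincide for $v=\delta:=F(x)^{-p/N}$.
Splitting the first integral in \eqref{powers} at $\delta$, we find
$$
 |\D_{-\sigma}f(x)|\le C\delta^\sigma F(x)=CF(x)^{p/q}.
$$
Thus $\|\D_{-\sigma}f\|_q^q\le C\|F\|_p^p\le C$.

In general, take an integer $m$ with $\sigma/m<2N/(N+2q)$, and choose
$p=p_0<\dots<p_m=q$ so that the numbers $1/p_i$ are equally spaced. The case
already proved applies to each pair $(p_i,p_{i+1})$, and
$\D_{-\sigma}=(\D_{-\sigma/m})^m$.
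\end{proof}

Since $\nu$ is finite, Theorem~\ref{HL} shows that $\D_{-s}$ is bounded on $\Po$
in the norm $\|\cdot\|_p$ for $0<s<N/p$. Taking powers, we obtain
\begin{equation}\label{bounded}
 \|\D_{-s}f\|_p\le C\|f\|_p\qquad(f\in\Po)\quad\text{for every }s>0 .
\end{equation}

\section{The Ulyanov inequality for $K$-functionals}

We can now prove the result in its general form.

\begin{theorem}\label{general}
Let $1<p<q<\infty$ and $r>0$, let $\alpha,\beta,a,b>-1$ satisfy \eqref{adm}, and
let
$$
 \sigma=\max\{1,\ 2a+2,\ 2b+2\}\left(\frac1p-\frac1q\right).
$$
If $f\in L_p(\nu)$ and
$$
 \int_0^1\big(u^{-\sigma}K^{r+\sigma}(f,u)_p\big)^q\,\frac{du}{u}<\infty,
$$
then $f\in L_q(\nu)$ and \eqref{ulyanov} holds for all $t>0$, with $C$
independent of $f$ and $t$.
\end{theorem}

If $a\ge b$ and $a\ge-1/2$, the maximum equals $2a+2$. Hence
Theorem~\ref{general} contains Theorem~\ref{main} and \cite[Theorem 3]{GT}. For
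$\nu\ne\mu$, the latter requires in addition that
$$
 p(\alpha-\beta)\le2(a-b)\le q(\alpha-\beta),
$$
that $q>2$ if $\alpha>a$, and that $p<2$ if $\alpha<a$. These conditions are
therefore unnecessary. The last step of the proof is the standard real
interpolation argument for Besov embeddings (cf.\ \cite{BL}), written out.

\begin{proof}
Put $s=r+\sigma$, and denote by $\overline g$ the mean value of $g$ with respect
to $\mu$. Adding a constant to $f$ does not change the $K$-functionals, so we may
assume that $\overline f=0$ and $f\ne0$.

\smallskip
\noindent\underline{Step 1.} We first check that polynomials suffice:
\begin{equation}\label{poly}
 \inf_{P\in\Po}\big(\|f-P\|_p+t^s\|\D_sP\|_p\big)\le CK^s(f,t)_p .
\end{equation}
Let $g,\D_sg\in L_p(\nu)$. By Lemma~\ref{weights}, the Fourier--Jacobi
coefficients are continuous functionals on $L_p(\nu)$. Since $\D_sg$ has mean
zero, it is the limit in $L_p(\nu)$ of some $G_n\in\Po$. By \eqref{bounded}, the
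polynomials $\D_{-s}G_n$ converge in $L_p(\nu)$, and comparison of coefficients
shows that their limit is $g-\overline g$. As
$|\overline g|=|\overline{g-f}|\le C\|f-g\|_p$, we get \eqref{poly}. Note also
that $K^s(f,t)_p>0$, by \eqref{poly} and \eqref{bounded}.

\smallskip
\noindent\underline{Step 2.} Fix $t>0$. For $j\ge0$, put $t_j=2^{-j}t$ and
$A_j=t_j^{-\sigma}K^s(f,t_j)_p$. Since $K^s(f,t_j)_p\le2^sK^s(f,u)_p$ for
$t_{j+1}\le u\le t_j$, we have
\begin{equation}\label{discrete}
 \sum_{j\ge0}A_j^q\le
 C\int_0^t\big(u^{-\sigma}K^s(f,u)_p\big)^q\,\frac{du}{u}<\infty .
\end{equation}
By \eqref{poly}, there are $P_j\in\Po$ with
$\|f-P_j\|_p+t_j^s\|\D_sP_j\|_p\le Ct_j^\sigma A_j$. Theorem~\ref{HL} gives
\begin{equation}\label{smooth}
 t^r\|\D_rP_0\|_q\le Ct^r\|\D_sP_0\|_p\le CA_0 .
\end{equation}
The differences $h_j=P_{j+1}-P_j$ satisfy
$\|h_j\|_p+t_j^s\|\D_sh_j\|_p\le Ct_j^\sigma A_j$, and $f-P_0=\sum_jh_j$, the
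series being absolutely convergent in $L_p(\nu)$.

Choose $0<\varepsilon<\min\{1/q,\ r/N,\ \sigma/N\}$ and define
$q_\pm\in(p,\infty)$ by $1/q_\pm=1/q\pm\varepsilon$. Then
$N(1/p-1/q_\pm)=\sigma\mp N\varepsilon\in(0,s)$. By Theorem~\ref{HL} and
Lemma~\ref{moment},
\begin{equation}\label{blocks}
 \|h_j\|_{q_\pm}\le C\|\D_{\sigma\mp N\varepsilon}h_j\|_p
 \le CA_j\,t_j^{\pm N\varepsilon}.
\end{equation}

\smallskip
\noindent\underline{Step 3.} Let $H=\sum_j|h_j|$, and let $H^*$ be its
nonincreasing rearrangement with respect to $\nu$. For $0<\tau<\nu([-1,1])$, the
set $\{H\ge H^*(\tau)\}$ has measure at least $\tau$. Averaging $H$ over this set
and using H\"older's inequality and \eqref{blocks}, we obtain
$$
 \tau^{1/q}H^*(\tau)\le\sum_j\min_\pm\tau^{\mp\varepsilon}\|h_j\|_{q_\pm}
 \le C\sum_jA_j\kappa_j(\tau),\qquad
 \kappa_j(\tau)=\min\Big\{\frac{t_j^N}{\tau},\frac{\tau}{t_j^N}\Big\}^{\varepsilon}.
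$$
Here $\sum_j\kappa_j(\tau)\le C$ and
$\int_0^\infty\kappa_j(\tau)\,d\tau/\tau=2/\varepsilon$. So, by H\"older's
inequality for sums,
$$
 \|f-P_0\|_q^q\le\|H\|_q^q\le
 C\int_0^\infty\sum_jA_j^q\kappa_j(\tau)\,\frac{d\tau}{\tau}\le C\sum_jA_j^q .
$$
In particular, $f\in L_q(\nu)$. Since
$K^r(f,t)_q\le\|f-P_0\|_q+t^r\|\D_rP_0\|_q$, the last estimate together with
\eqref{smooth} and \eqref{discrete} proves \eqref{ulyanov}.
\end{proof}

\end{document}
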